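# Stability of bent functions and the nonlinearity of balanced and APN functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ be even and $\rho_n=2^{n-1}-2^{n/2-1}$. We prove that every Boolean function of nonlinearity $\rho_n-r$, with $r\le n/44$, is within Hamming distance $r^2$ of a bent function. Hence balanced functions, and all $(n,m)$-functions with $m>n/2$, have nonlinearity less than $\rho_n-n/44$. For balanced functions the previous general bound was $\rho_n-2$. We also prove the bound $\rho_n-4$ for every even $n\ge10$, which settles Dobbertin's conjecture in ten variables. Finally, we show that the nonlinearity of APN functions grows at least linearly with the dimension. In odd dimension the previous general lower bound was $3$.

## 1. Introduction

For $f:\mathbb F_2^n\to\mathbb F_2$, the Walsh transform and the nonlinearity are
$$W_f(a)=\sum_x(-1)^{f(x)+a\cdot x},\qquad \operatorname{nl}(f)=2^{n-1}-\tfrac12\max_a|W_f(a)|.$$
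The function is *balanced* if $W_f(0)=0$. For even $n$, Parseval's identity gives the covering radius bound $\operatorname{nl}(f)\le\rho_n$. The functions attaining it are *bent*.

For $F:\mathbb F_2^n\to\mathbb F_2^m$, put $\operatorname{nl}(F)=\min_{v\ne0}\operatorname{nl}(v\cdot F)$. When $m=n$, the function $F$ is *APN* if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\neq0$.

Kölsch and Polujan [KP] study how Walsh spectra, value distributions and differential properties constrain one another. Two basic questions lie behind their work. How nonlinear can a balanced function be? How close to affine can a component of an APN function be? Their strongest results concern plateaued functions, whose Walsh values satisfy exact divisibility conditions. We address both questions with no assumption on the spectrum.

### Balanced and vectorial functions

For balanced functions in even dimension $n\ge4$, the best general upper bound has been $\rho_n-2$ since Seberry, Zhang and Zheng [SZZ] in 1993. Let $B_n$ be the maximum nonlinearity of a balanced function. Dobbertin [D] proved
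$$B_n\ge2^{n-1}-2^{n/2}+B_{n/2}\tag{1}$$
and conjectured equality. Recently Lou, Xu and Wang [LXW] proved $B_8=116$. They ask whether $B_{10}=494$, and whether $B_n\le\rho_n-4$ for every even $n\ge8$ (their Open Problems 3 and 4).

For vectorial functions, Nyberg [N] showed that $\rho_n$ is not attained when $m>n/2$. Finding a better bound for $n/2<m<n$ is a well-known open problem [C]. To my knowledge, no improvement growing with $n$ was known.

Our main theorem describes the functions near the covering radius.

**Theorem 1.** *Let $n$ be even and $\operatorname{nl}(f)=\rho_n-r$, where $r\le n/44$. Then $f$ differs from a bent function at no more than $r^2$ points.*

The distance $r^2$ is best possible whenever $r$ is a power of two.

**Corollary 2.** *Let $n$ be even.*

1. *Every balanced $f:\mathbb F_2^n\to\mathbb F_2$ has $\operatorname{nl}(f)<\rho_n-n/44$.*
2. *Every $F:\mathbb F_2^n\to\mathbb F_2^m$ with $m>n/2$ has $\operatorname{nl}(F)<\rho_n-n/44$.*

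A separate argument covers small dimensions. Together with the value of $B_8$, it answers both questions of [LXW].

**Theorem 3.** *For every even $n\ge10$ we have $B_n\le\rho_n-4$. In particular $B_{10}=492$, as Dobbertin conjectured.*

### APN functions

The best known general bounds are due to Beierle and Kölsch [BK]. For $n\ge5$ they prove $\operatorname{nl}(F)>2^{n/2}/8$ when $n$ is even, and $\operatorname{nl}(F)\ge3$ when $n$ is odd. They improve the latter when an integer adjacent to $2^{n/2}$ is divisible by a large power of two. This leaves open whether the nonlinearity of APN functions must tend to infinity. We prove that it must.

A subset of a binary vector space is *Sidon* if no four distinct elements sum to zero. Brouwer and Tolhuizen [BT] bounded the size of a Sidon set in $\mathbb F_2^{2n-1}$ by $2^n-2$ for $n\ge4$; see [CP].

**Theorem 4.** *Every Sidon set in $\mathbb F_2^{2n-1}$ has at most $2^n-\lfloor n/200\rfloor$ elements. Every APN function on $\mathbb F_2^n$ has $\operatorname{nl}(F)\ge\lfloor n/200\rfloor$.*

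### What remains open

The constants are not optimized, and the linear bounds overtake the constant ones only for large $n$. I do not prove Dobbertin's conjecture in general, which predicts that $\rho_n-B_n$ has order $2^{n/4}$. Nor do I answer the question in [BK] of whether APN functions satisfy $\operatorname{nl}(F)\ge c\,2^n$. Section 7 shows that the scale $2^{n/4}$ is correct in mean square.

## 2. Preliminaries

Write $\chi_x(a)=(-1)^{a\cdot x}$, and let $\mathbb E$ denote the uniform average. A real function $h$ on $\mathbb F_2^n$ has the expansion $h=\sum_x\hat h(x)\chi_x$, where $\hat h(x)=\mathbb E\,h\chi_x$. Put $\|h\|_A=\sum_x|\hat h(x)|$. This norm is submultiplicative and bounds $|h|$ pointwise. Call $h$ *integral* if every $\hat h(x)$ is an integer. A *$j$-flat* is an affine subspace of dimension $j$.

Suppose that $h$ is pointwise congruent modulo $2^j$ to an integral function. For every affine map $\lambda\mapsto a_\lambda$ from $\mathbb F_2^j$ to $\mathbb F_2^n$, and every $c\in\mathbb F_2^j$,
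$$\sum_\lambda(-1)^{\lambda\cdot c}h(a_\lambda)\equiv0\pmod{2^j}.\tag{2}$$
Indeed, for a single character the sum is $0$ or $\pm2^j$.

For a Boolean function $f$ in even dimension $n$, we always write
$$w=\tfrac12W_f,\qquad p=2^{n/2-1}.$$
Then $\hat w(x)=\frac12(-1)^{f(x)}$ and $\mathbb Ew^2=p^2$. The condition $\operatorname{nl}(f)=\rho_n-r$ means $\max|w|=p+r$. Moreover,
$$w=2^{n-1}\mathbf 1_{\{0\}}-\sum_{f(x)=1}\chi_x.$$
So $w$ is congruent to an integral function modulo $2^{n-1}$, and (2) applies to $w$ for $j\le n-1$.

We use the following standard facts; see [C].

* **(F1)** A Boolean function has degree at most $d$ if and only if it has even weight on every $(d+1)$-flat. If it is also nonzero, its support has density at least $2^{-d}$.
* **(F2)** If $Q$ has degree at most two and its alternating form has rank $2k$, then $(-1)^Q$ has exactly $4^k$ nonzero Fourier coefficients, each equal to $\pm2^{-k}$.
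* **(F3)** For $n\ge4$, bent functions have degree at most $n/2$ (Rothaus).
* **(F4)** If all nonzero components of $F:\mathbb F_2^n\to\mathbb F_2^m$ are bent, then $m\le n/2$ [N].

## 3. A rounding lemma

The main tool turns an approximate congruence into an exact one by subtracting a few characters. The use of random flats is borrowed from Reed–Muller testing [BKSSZ] and Fourier sparsity testing [GOSSW].

**Lemma 5.** *Let $M=2^j$ with $j\geq1$, and let $u$ be congruent modulo $M$ to an integral function. Suppose that*
$$\kappa:=\mathbb E\operatorname{dist}(u,M\mathbb Z)^2\le M/10.$$
*Then there is an integral function $h$ with $u\equiv h\pmod M$ and $\|h\|_A\le3\kappa$.*

**Proof.** If $\kappa=0$, take $h=0$. Otherwise choose $e\equiv u\pmod M$ with $|e|\le M/2$, so that $\mathbb Ee^2=\kappa$. We first show that $e$ has a large Fourier coefficient.

Choose $a_0,\dots,a_j\in\mathbb F_2^n$ and $c\in\mathbb F_2^j$ independently and uniformly. Put
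$$Z=\frac1M\sum_{\lambda\in\mathbb F_2^j}(-1)^{\lambda\cdot c}\,e\Big(a_0+\sum_{i=1}^j\lambda_ia_i\Big).$$
By (2), $Z$ is an integer, so $\mathbb EZ^2\le\mathbb EZ^4$. Averaging over $c$ gives $\mathbb EZ^2=\kappa/M$.

In the fourth moment, only quadruples of indices $\lambda$ with sum zero survive. Up to three distinct indices give independent uniform points of $\mathbb F_2^n$. The surviving quadruples are of three kinds:

* $M$ have all indices equal, and each contributes $\mathbb Ee^4\le M^2\kappa/4$.
* At most $3M^2$ consist of two distinct pairs, and each contributes $\kappa^2$.
* At most $M^3$ have four distinct indices, and each contributes $\sum_x\hat e(x)^4\le\kappa\max_x\hat e(x)^2$.

Dividing by $M^4$, we obtain
$$\frac\kappa M\le\frac\kappa M\Big(\frac14+\frac{3\kappa}M+\max_x\hat e(x)^2\Big).$$
Hence $\max_x\hat e(x)^2\ge9/20>4/9$.

Choose $x$ and a sign $\epsilon$ with $\epsilon\hat e(x)>2/3$. Then
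$$\mathbb E\operatorname{dist}(u-\epsilon\chi_x,M\mathbb Z)^2\le\mathbb E(e-\epsilon\chi_x)^2<\kappa-\tfrac13.$$
The function $u-\epsilon\chi_x$ again satisfies the hypotheses, so we may repeat. After at most $3\kappa$ steps the distance is zero. Let $h$ be the sum of the signed characters subtracted. ∎

## 4. Proof of Theorem 1 and Corollary 2

A bound on $\max|w|$ allows a few values of $|w|$ to lie far below $p$. We therefore cannot simply apply Lemma 5 with $M=p$. Instead, the following identity lets us average over all dyadic moduli. Write $\|u\|_j=\operatorname{dist}(u,2^j\mathbb Z)$.

**Lemma 6.** *For every integer $u$ and every $J\ge0$,*
$$\sum_{j=1}^J2^{-j}\|u\|_j^2=\|u\|_J\big(1-2^{-J}\|u\|_J\big).$$

**Proof.** Both sides vanish for $J=0$. Let $y=\|u\|_{J+1}$. Then $\|u\|_J$ is $y$ or $2^J-y$. In either case the right side equals $y-2^{-J}y^2$. Adding $2^{-J-1}y^2$ gives the right side for $J+1$. ∎

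**Proof of Theorem 1.** We may assume $r\ge1$. Then $p\ge2^{22r-1}$.

*Step 1: a good modulus.* Let $2^J=p$. We claim that, pointwise,
$$\sum_{j=1}^J2^{-j}\|w\|_j^2\le\frac{p^2-w^2}{2p}+2r.\tag{3}$$
If $|w|\le p$, Lemma 6 shows that the left side is $|w|(p-|w|)/p$. This is at most $(p^2-w^2)/(2p)$. If $|w|=p+y$ with $0<y\le r$, the left side is $y-y^2/p$ and the right side is $2r-y-y^2/(2p)$. So (3) holds in both cases.

Since $\mathbb Ew^2=p^2$, averaging (3) gives
$$\sum_{j=1}^J2^{-j}\,\mathbb E\|w\|_j^2\le2r.$$
One of the $20r$ indices $j=r,\dots,21r-1$ therefore contributes at most $1/10$. Fix such a $j$ and put $M=2^j$. Then $M$ divides $p$, and
$$2r\le M\le p/2^r.$$

*Step 2: rounding to a bent function.* By Lemma 5 there is an integral $h$ with $w\equiv h\pmod M$ and $A:=\|h\|_A\le0.3M$. The function $w'=w-h$ takes values in $M\mathbb Z$, and
$$|w'|\le p+r+0.3M<p+M.$$
Hence $|w'|\le p$ everywhere.

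On the other hand, every Fourier coefficient of $w'$ lies in $\frac12+\mathbb Z$. Thus
$$p^2=\frac{2^n}4\le\sum_x\widehat{w'}(x)^2=\mathbb Ew'^2\le p^2.$$
Equality forces $\widehat{w'}=\pm\frac12$ and $|w'|=p$ everywhere. So $w'=\frac12W_b$ for a bent function $b$. The coefficients of $h=w-w'$ are $\pm1$ where $f\ne b$ and zero elsewhere. Consequently $A$ is the Hamming distance from $f$ to $b$, and $\mathbb Eh^2=A$.

*Step 3: the sharp distance.* Put $g=w'/p$ and $X=gh$. Then $g=\pm1$, $|\hat g|=1/(2p)$, and $gw=p+X$. In particular $X\le r$.

Let $\varepsilon=A/(2p)$. From $\mathbb E(p+X)^2=p^2$ and $\|h^3\|_A\le A^3$ we get
$$\mathbb EX=-\varepsilon,\qquad\mathbb EX^2=A,\qquad|\mathbb EX^3|=|\mathbb E\,gh^3|\le\varepsilon A^2.$$
The Cauchy–Schwarz inequality with the nonnegative weight $r-X$ gives
$$A^2\le\big(\mathbb E[X(r-X)]\big)^2\le\mathbb E[r-X]\;\mathbb E[X^2(r-X)]\le(r+\varepsilon)(rA+\varepsilon A^2).$$
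Therefore
$$A\le(r+\varepsilon)(r+\varepsilon A).\tag{4}$$

By Steps 1 and 2, $\varepsilon\le0.15/2^r$, so $(r+\varepsilon)\varepsilon<1/2$. Now (4) gives $A\le2r(r+\varepsilon)\le4r^2$, and hence $\varepsilon\le2r^2/p$. Using (4) again,
$$A\le r^2+\varepsilon(r+rA+\varepsilon A)\le r^2+\frac{18r^5}p<r^2+1.$$
Since $A$ is an integer, $A\le r^2$. ∎

**Sharpness.** Let $r=2^l\le n/44$. Take a bent function $b_1(x)+b_2(y)$ with $x\in\mathbb F_2^{2l}$, and complement it on the flat $y=0$. This changes $r^2$ values and changes each value of $w$ by $\pm r$. By Parseval, $|w|$ takes the value $p+r$, so the nonlinearity is $\rho_n-r$. By (F1) and (F3), distinct bent functions are at distance at least $2^{n/2}$. Hence no bent function is closer than $r^2$.

**Proof of Corollary 2.** Put $r=\lfloor n/44\rfloor$, so that $3r^2<2^{n/2}$.

(1) If $\operatorname{nl}(f)\ge\rho_n-r$, Theorem 1 gives $|W_f(0)|\ge2^{n/2}-2r^2>0$. So $f$ is not balanced.

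(2) Suppose $\operatorname{nl}(F)\ge\rho_n-r$. By (F4) we must have $r\ge1$, so $n\geq44$. For each $v\ne0$, choose a bent function $b_v$ within distance $r^2$ of $v\cdot F$, and put $b_0=0$. By (F3), the function $b_u+b_v+b_{u+v}$ has degree at most $n/2$. Its weight is at most $3r^2<2^{n/2}$, so it vanishes by (F1). Thus $v\mapsto b_v$ is linear and defines an $(n,m)$-function whose nonzero components are all bent. This contradicts (F4). ∎

## 5. Proof of Theorem 3

Steps 1 and 2 extend a reduction used in [LXW] for $n=8$. Step 3 is the new ingredient.

Let $f$ be balanced, with $n\ge10$ even, so that $16\mid p$. Suppose $\operatorname{nl}(f)>\rho_n-4$. Since $w(0)=0$, equation (2) with $j=1$ shows that all values of $w$ are even. Hence $|w|\le p+2$.

*Step 1: the spectrum modulo 8.* By (2) with $j=2$, the function $\ell=w/2\bmod2$ is linear. If $\ell=0$, then $|w|\le p$, and Parseval forces $|w|=p$ everywhere. This contradicts $w(0)=0$.

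So $H_i=\{\ell=i\}$, for $i=0,1$, are parallel hyperplanes. Write $\mathbb E_i$ for the average over $H_i$. Regard $\ell$ as $\{0,1\}$-valued, and define a Boolean function $Q$ by
$$w\equiv2\ell+4Q\pmod8.$$
On every $3$-flat, both $w$ and $2\ell$ sum to multiples of $8$. So $Q$ has degree at most two. Its restrictions to $H_0$ and $H_1$ have the same alternating form, of rank $2k\le n-2$. Put $R=2^k\le p$ and $\sigma=(-1)^Q$.

*Step 2: the rank is maximal.* On $H_1$, the function $w'=w-2\sigma$ is a multiple of $8$ and satisfies $|w'|\le p+4$. Hence $|w'|\le p$, and
$$\Delta:=\mathbb E_1(p^2-w'^2)\ge0.$$
Each Fourier coefficient of $w|_{H_1}$ has the form $\pm\frac12\pm\frac12$. By (F2), $\mathbb E_1w\sigma\le R$. Therefore
$$\mathbb E_1w^2=p^2-\Delta+4\,\mathbb E_1w\sigma-4\le p^2-\Delta+4(R-1).\tag{5}$$

On $H_0$ we have $|w|\le p$ where $Q=0$, and $|w|\le p-4$ where $Q=1$. By (F2), the latter set has density at least $\frac12(1-1/R)$. Thus
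$$\mathbb E_0w^2<p^2-4(1-1/R)(p-2).\tag{6}$$
The inequality is strict because $w(0)=0$.

Add (5) and (6), and use $\mathbb E_0w^2+\mathbb E_1w^2=2p^2$. This gives
$$0\le\Delta<4(1-1/R)(R-p+2).$$
So $R>p-2$. Since $R\leq p$ is a power of two, $R=p$. It follows that $\Delta<8$.

*Step 3: the next binary digit.* Let $P=w'/8\bmod2$ on $H_1$.

On any $5$-flat in $H_1$, the sum of $w$ is divisible by $32$ by (2), and the sum of $\sigma$ is divisible by $8$ by (F2). So the sum of $w'$ is divisible by $16$. By (F1), $\deg P\le4$.

The alternating form has rank $n-2\ge4$, so it is nondegenerate on some $4$-flat in $H_1$. There the sum of $\sigma$ is $\pm4$, while the sum of $w$ is divisible by $16$. The sum of $w'$ is then $8$ modulo $16$. Hence $P\ne0$.

By (F1), $P=1$ on at least $1/16$ of $H_1$. At those points $w'$ is an odd multiple of $8$. Since $16\mid p$, we have $|w'|\le p-8$ there. Consequently
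$$\Delta\ge\frac{p^2-(p-8)^2}{16}=p-4\ge12,$$
contradicting $\Delta<8$.

Thus $B_n\le\rho_n-4$, and in particular $B_{10}\le492$. The function $x_1x_2+x_3x_4+x_5$ shows that $B_5\ge12$, so (1) gives $B_{10}\ge492$. ∎

## 6. Proof of Theorem 4

The graph of an APN function $F$ is a Sidon set in $\mathbb F_2^{2n}$, and some affine hyperplane contains $2^n-\operatorname{nl}(F)$ of its points [CP]. It therefore suffices to prove the statement about Sidon sets.

Steps 1 and 2 below use fourth moments and Nyberg's parity argument, as in [BK]. Their even-dimensional proof then uses that $2^{n/2}$ is a power of two. We replace this by Step 3, which needs no arithmetic information about $2^{n/2}$.

Let $N=2^n$ and $q=\sqrt N$. Let $S\subseteq G=\mathbb F_2^{2n-1}$ be Sidon, of size $s=N-k$. The inequality $\binom s2\le|G|-1$ gives $k\ge0$. Suppose for a contradiction that
$$k+1\le n/200.$$
In particular $n\ge200$.

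*Step 1: the spectrum is nearly flat.* Put $h=\sum_{x\in S}\chi_x$. We have $\mathbb Eh^2=s$ and, by the Sidon property, $\mathbb Eh^4=3s^2-2s$. With $\varepsilon=k/N$,
$$\begin{aligned}\frac1{|G|}\sum_{a\ne0}(h(a)^2-N)^2&=3s^2-2s-2Ns+N^2-\frac{2(s^2-N)^2}{N^2}\\&=N^2(4\varepsilon-9\varepsilon^2+8\varepsilon^3-2\varepsilon^4)-2s+\frac{4s^2}N-2\\&\le(4k+2)N.\end{aligned}$$
Write $h=qg+e$, where $g=\pm1$ is the sign of $h$, chosen arbitrarily at its zeros. Then $e^2\le(h^2-N)^2/N$. Also $e(0)^2/|G|\le2$. Hence
$$\mathbb Ee^2\le4k+4.\tag{7}$$

*Step 2: a parity constraint on small sections.* Let $L$ be the power of two with $n/7<L\le2n/7$, and define $j$ by $2^j=N/L$. Choose independent uniform affine functions $\ell_i(x)=a_i\cdot x+c_i$ on $G$, for $1\le i\le j$. Let $Z$ count their common zeros in $S$. Then
$$2^jZ=\sum_{\lambda\in\mathbb F_2^j}(-1)^{\lambda\cdot c}\,h\Big(\sum_i\lambda_ia_i\Big)=s+qX+Y,$$
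where $X$ and $Y$ are the corresponding sums of $g$ and $e$ over $\lambda\ne0$.

The integer $X$ is odd, being a sum of $2^j-1$ signs. Averaging over $c$ and using (7) gives $\mathbb EY=0$ and $\mathbb EY^2\le2^j(4k+4)$.

Put $\theta=\pi2^j/q$. Since $2^j(Z-L)=qX+Y-k$,
$$\cos\big(\theta(Z-L)\big)=-\cos\frac{\pi(Y-k)}q\le-1+\frac{\pi^2(Y-k)^2}{2N}.$$
We have $(4k+4)/L<0.14$, and so
$$\mathbb E\cos\big(\theta(Z-L)\big)\le-1+\frac{\pi^2}2\Big(\frac{4k+4}L+\frac{k^2}N\Big)<-0.3.\tag{8}$$

*Step 3: no real $\theta$ satisfies (8).* Since $Z-L$ is an integer, we may assume $|\theta|\le\pi$. Let $T$ be the set of common zeros of $\ell_1,\dots,\ell_{j-1}$ in $S$.

We first show that $T$ is almost always affinely independent. A minimal affinely dependent set has some size $d\ge4$ and sums to zero. By the Sidon property, $d-2$ of its points determine the remaining pair. So $S$ contains at most $N^{d-2}/(d-2)!$ such sets. Each lies in $T$ with probability $(2L/N)^{d-1}$. Therefore
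$$\Pr[T\text{ is affinely dependent}]\le\frac{2L}N\exp(2L)\le n\,(0.886)^n<10^{-6}.\tag{9}$$

Put $\tau=|T|$ and $\delta=\tau/2-L$. If $T$ is affinely independent, the values of $\ell_j$ on $T$ are independent uniform bits. So $Z$ is binomial, and
$$\mathbb E\big[\cos(\theta(Z-L))\mid T\big]=\cos(\theta\delta)\cos(\theta/2)^\tau.$$
We claim that this is at least $-\delta^2/(2L)$.

If $\tau<L$, then $\delta^2/(2L)>L/8>1$, and the claim is trivial. Suppose $\tau\ge L$. For every real $y$ we have $-\cos y\le y^2/(2\pi)$. This is clear for $|y|\le\pi/2$, and otherwise $-\cos y\le|y|-\pi/2\le y^2/(2\pi)$. Also $0\le\cos(\theta/2)\le\exp(-\theta^2/8)$. Using $z\exp(-z)\le\exp(-1)$, we get
$$-\cos(\theta\delta)\cos(\theta/2)^\tau\le\frac{\theta^2\delta^2}{2\pi}\exp\Big(-\frac{\theta^2L}8\Big)\le\frac{4\exp(-1)}{\pi}\cdot\frac{\delta^2}L\le\frac{\delta^2}{2L}.$$
This proves the claim.

Finally, $\tau$ is a sum of $s$ pairwise independent indicators, each of mean $2L/N$. Hence $\mathbb E\delta^2\le L/2+(Lk/N)^2$. Together with (9), this gives
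$$\mathbb E\cos\big(\theta(Z-L)\big)\ge-\frac14-\frac{Lk^2}{2N^2}-10^{-6}>-0.26,$$
contradicting (8). ∎

## 7. Dobbertin's scale in mean square

Let $C_f(x)=\sum_y(-1)^{f(y)+f(x+y)}$ be the autocorrelation of $f$. For balanced $f$, the best general lower bound I know on $\sum_{x\ne0}C_f(x)^2$ is $2^{n+3}$ [SLCS]. Lemma 5 gives the correct order of magnitude. The parity argument of [BK] can also be adapted to give this order.

**Proposition 7.** *If $f$ is balanced and $n\ge4$ is even, then*
$$\mathbb E\big(|W_f|-2^{n/2}\big)^2>\tfrac25\,2^{n/2},\qquad\sum_{x\ne0}C_f(x)^2>\tfrac25\,2^{3n/2}.$$
*Both bounds are sharp up to a constant factor.*

**Proof.** Suppose $\mathbb E(|w|-p)^2\le p/5$. Apply Lemma 5 to $u=w-p$ with $M=2p$. It gives a function $h$ with $|h|\le0.6p$ and $h(0)\equiv-p\pmod{2p}$, which is impossible. This proves the first bound.

The second follows because $W_f^2=\sum_xC_f(x)\chi_x$, so that
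$$\sum_{x\ne0}C_f(x)^2=\mathbb E(W_f^2-2^n)^2\ge2^n\,\mathbb E\big(|W_f|-2^{n/2}\big)^2.$$

For sharpness we use a standard modification of a bent function [D, SZZ]. For $x,y\in\mathbb F_2^{n/2}$, put $f(x,y)=x\cdot y$ if $y\ne0$, and $f(x,0)=x_1$. Then $W_f(0,b)=0$ for all $b$. For $a=(1,0,\dots,0)$, the values $W_f(a,b)$ are $0$ and $2^{n/2+1}$ equally often. All other values are $\pm2^{n/2}$. So $f$ is balanced, and the two quantities equal $2\cdot2^{n/2}$ and $6\cdot2^{3n/2}$. ∎
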